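\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\id}{id}
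\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[A short proof of singular perturbation estimates for PDAEs]{A short proof of the singular perturbation estimates for linear hyperbolic partial differential--algebraic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and Zimmer proved first- and second-order estimates for the parabolic limit of constrained linear hyperbolic systems with a small parameter~$\eps$. We give a short, self-contained proof of these estimates under the original hypotheses. After one integration in time, a single Galerkin argument covers the hyperbolic system and its limit together. The errors are then given by exact formulas, which are bounded by the energy inequality from that same argument. Neither semigroup theory nor parabolic regularity theory is needed, and the proof extends to every order.
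\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
A damped hyperbolic system with small inertia behaves like a parabolic equation. For the abstract damped wave equation, convergence rates can be found in~\cite{Lio73,GhiG06}. Egger and Kugler~\cite{EggK17} obtained explicit bounds for pressure waves in pipes. If boundary, coupling, or incompressibility conditions are kept as separate equations, one arrives at a \emph{partial differential--algebraic equation} (PDAE). Altmann and Zimmer studied the parabolic limit of such equations, first on networks~\cite{AltZ18} and then in an abstract setting~\cite{AltZ22}. The following example is typical.

\begin{example}[Gas flow in a pipe]\label{exp:pipe}
Pressure~$p$ and mass flux~$m$ on the unit interval satisfy
\[
  \dot p+\partial_x m=g,\qquad \eps\,\dot m+\partial_x p+d\,m=f
\]
with a friction coefficient $d>0$. The constraint prescribes~$p$ at both ends. For $\eps=0$, the flux can be eliminated and a heat equation remains.
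\end{example}

The main results of~\cite{AltZ22} are Theorems~4.1, 4.2, and~4.7 (we use the numbering of the arXiv version). The first two bound the distance to the parabolic limit by a multiple of~$\sqrt\eps$, and by a multiple of~$\eps$ for well-prepared initial data. The third shows that, in the latter case, one correction term gives the order~$\eps^{3/2}$ or~$\eps^2$. The proofs rest on nine auxiliary results. These use the theory of stationary saddle point problems, a generation theorem and the theory of classical solutions for $C_0$-semigroups, an existence theorem for parabolic PDAEs, and a parabolic regularity theorem.

In this paper, we derive all three theorems from one proposition and one lemma. Beyond basic Hilbert space theory, their proofs need only linear ordinary differential equations with bounded coefficients. Three observations account for the reduction.
\begin{enumerate}
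\item The spatial differential operator has a bounded left inverse. Its adjoint moves rough source terms into the flow variable, which replaces the stationary problem. The left inverse itself supplies the bound on the potential in the strong norm, which replaces a second energy argument.
\item In time-integrated form, the system is solved for $\eps>0$ and $\eps=0$ by the same argument. Regularity in time is then immediate, since one can solve for the derivative and take its primitive.
\item If $x$ denotes the hyperbolic solution, the first- and second-order errors equal $\eps S\dot x$ and $\eps^2S^2\ddot x$ for one bounded operator~$S$. The second formula follows from the first by algebra, and so does the existence of the correction term.
\end{enumerate}
As by-products, the factor $e^{(1+4C_\cA)t}$ in \cite[Th.~4.1 and~4.7]{AltZ22} improves to $e^{(1+2C_\cA)t}$, and we obtain estimates of arbitrary order.

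Several ingredients are not new. Treating $\eps\,\dot m$ as a source in the limit system, and bounding it through the differentiated equations, is the argument of~\cite[Th.~1]{EggK17}. The variant with the source~$\eps\,\dot m_0$, the role of~$\ddot m$ at second order, and the lifting of the constraint are taken from~\cite{AltZ22}. Galerkin approximation and uniqueness proofs by time primitives are classical; see~\cite[Ch.~3]{LioM72}. Exponentially weighted norms and a common solution theory for equations of different type are features of Picard's approach~\cite{Pic09}, which is applied to the eddy current limit in~\cite{PauPTW18}. Our remainder formula is an iterated resolvent identity. The contribution of this paper is the shorter route from these ingredients to the general theorems.

Section~\ref{sect:model} introduces the model and removes the constraint. Section~\ref{sect:existence} contains the proposition and the lemma, and Section~\ref{sect:expansion} the error estimates.

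We write $a\lesssim b$ if $a\le cb$ with a constant~$c$ that depends only on the spaces, the operators, and a lower bound for the final time~$T$. The interval $(0,T)$ is omitted from the Bochner spaces $L^2(X)$ and $H^k(X)$.

\section{The PDAE model}\label{sect:model}
We recall the setting of~\cite{AltZ22} and pass to the kernel of the constraint.

\subsection{Spaces and operators}
Let $\cP$, $\cH$, $\cM$, and $\cQ$ be real Hilbert spaces, where $\cP$ is continuously and densely embedded in~$\cH$. We identify $\cH$ and $\cM$ with their duals. The system reads
\begin{subequations}\label{eq:PDAE}
\begin{alignat}{2}
  \dot p+\cA p-\cK^*m+\cB^*\lambda&=g&&\qquad\text{in }\cP^*,\label{eq:PDAE:a}\\
  \eps\,\dot m+\cK p+\cD m&=f&&\qquad\text{in }\cM,\\
  \cB p&=h&&\qquad\text{in }\cQ^*,
\end{alignat}
\end{subequations}
with $p(0)$ and, if $\eps>0$, also $m(0)$ prescribed. We take $0\le\eps\le1$. Larger values are covered by Remark~\ref{rem:large}.

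\begin{assumption}\label{ass:op}
The linear operators $\cA\colon\cH\to\cH$, $\cK\colon\cP\to\cM$, $\cD\colon\cM\to\cM$, and $\cB\colon\cP\to\cQ^*$ are bounded, and $C_\cA:=\|\cA\|$. The operator~$\cB$ is inf-sup stable or, equivalently, has a bounded right inverse~$\cB^-$. There are $c_\cD,c_\cK>0$ with
\[
  (\cD n,n)_\cM\ge c_\cD\|n\|_\cM^2,\qquad \|\cK q\|_\cM\ge c_\cK\|q\|_\cP
\]
for all $n\in\cM$ and $q\in\ker\cB$.
\end{assumption}

This assumption is in force throughout. In Example~\ref{exp:pipe}, it holds with $\cP=H^1(0,1)$, $\cH=\cM=L^2(0,1)$, $\cA=0$, $\cK=\partial_x$, $\cD=d$, and the trace operator~$\cB$.

\subsection{Elimination of the constraint}
Let $\cV:=\ker\cB$ carry the norm of~$\cP$, and let $\cW$ be its closure in~$\cH$. Then $\cV\hookrightarrow\cW\hookrightarrow\cV^*$ is a Gelfand triple. An element of~$\cH$ acts on~$\cV$ through its orthogonal projection onto~$\cW$, and we suppress this projection in equations posed in~$\cV^*$. Set
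\begin{equation}\label{eq:data}
  \ell:=\cB^-h,\qquad u:=p-\ell,\qquad G:=g-\dot\ell-\cA\ell,\qquad F:=f-\cK\ell.
\end{equation}
Test functions from~$\cV$ annihilate the multiplier in~\eqref{eq:PDAE:a}, so that
\begin{subequations}\label{eq:red}
\begin{alignat}{2}
  \dot u+\cA u-\cK^*m&=G&&\qquad\text{in }\cV^*,\label{eq:red:a}\\
  \eps\,\dot m+\cK u+\cD m&=F&&\qquad\text{in }\cM.\label{eq:red:b}
\end{alignat}
\end{subequations}
The initial values are $a:=p(0)-\ell(0)$ and $b:=m(0)$.

Since $\cK\colon\cV\to\cM$ is bounded below, its range is closed. Projecting onto this range and inverting gives a bounded operator $\cK^-\colon\cM\to\cV$ with
\begin{equation}\label{eq:left}
  \cK^-\cK=\id_{\cV}\qquad\text{and hence}\qquad \cK^*(\cK^-)^*=\id_{\cV^*}.
\end{equation}

\section{Existence of solutions}\label{sect:existence}
This section treats $\eps>0$ and $\eps=0$ together. For $\eps=0$, every term with a factor~$\eps$ is to be omitted. In particular, the solution then does not depend on~$b$.

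\subsection{The integrated system}
Write $(Jw)(t):=\int_0^tw(s)\ds$.

\begin{definition}\label{def:sol}
Let $a\in\cW$, $b\in\cM$, $G\in L^2(\cV^*)$, and $F\in L^2(\cM)$. A pair $(u,m)\in L^2(\cW\times\cM)$ is a \emph{solution} of~\eqref{eq:red} with data $(a,b,G,F)$ if $Ju\in L^2(\cV)$ and, almost everywhere,
\begin{subequations}\label{eq:int}
\begin{align}
  u+\cA Ju-\cK^*Jm&=a+JG,\label{eq:int:a}\\
  \eps\,m+\cK Ju+\cD Jm&=\eps\,b+JF.\label{eq:int:b}
\end{align}
\end{subequations}
\end{definition}

\begin{remark}\label{rem:concept}
The classical and weak solutions of~\cite{AltZ22} satisfy~\eqref{eq:int} by integration. So do the mild solutions, since a mild solution of $\dot z=Az+\varphi$ is a continuous function with $(Jz)(t)\in D(A)$ and $z=z(0)+AJz+J\varphi$; see \cite[Sect.~3.1]{AreBHN11}. By the uniqueness shown next, our estimates thus concern the same functions as those in~\cite{AltZ22}.
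\end{remark}

\subsection{Existence and energy estimate}
For a rate $\omega\ge0$ and a function~$w$ with values in~$X$, put
\[
  [w]_X^2:=\int_0^Te^{-\omega s}\|w(s)\|_X^2\ds,\qquad
  [w]_{\infty,X}^2:=\esssup_{0<s<T}\,e^{-\omega s}\|w(s)\|_X^2 .
\]

\begin{proposition}[Well-posedness, uniformly in $\eps$]\label{prop:energy}
Let $a\in\cW$, $b\in\cM$, $F\in L^2(\cM)$, and $G=G_1+G_2$ with $G_1\in L^2(\cV^*)$, $\eps G_1\in H^1(\cV^*)$, and $G_2\in L^2(\cW)$. Then~\eqref{eq:red} has a unique solution. With $\omega=1+2C_\cA$, it satisfies
\begin{multline}\label{eq:energy}
  [u]_{\infty,\cH}^2+\eps\,[m]_{\infty,\cM}^2+[m]_\cM^2\\
  \lesssim\|a\|_\cH^2+\eps\,\|b\|_\cM^2+[F]_\cM^2+[G_2]_\cH^2+[G_1]_{\cV^*}^2+\eps\,\|G_1\|_{H^1(\cV^*)}^2 .
\end{multline}
If $G_2=0$, this also holds with $\omega=2C_\cA$. If $\eps=0$, then $[u]_\cP^2$ obeys the same bound.
\end{proposition}

\begin{proof}
\emph{Reduction to $G_1=0$.} Let $r:=(\cK^-)^*G_1$, so that $\cK^*r=G_1$ by~\eqref{eq:left}. Then $(u,m)$ is a solution with data $(a,b,G,F)$ if and only if $(u,m+r)$ is a solution with data
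\[
  \big(a,\ b+r(0),\ G_2,\ F+\cD r+\eps\,\dot r\big).
\]
We have $[r]_\cM\lesssim[G_1]_{\cV^*}$ and, for $\eps>0$, also $\sup_t\|r(t)\|_\cM+[\dot r]_\cM\lesssim\|G_1\|_{H^1(\cV^*)}$. As $\eps^2\le\eps$, it suffices to treat $G_1=0$.

\emph{Energy inequality.} Suppose that $u\in H^1(\cW)\cap L^2(\cV)$ and $m\in L^2(\cM)$ with $\eps m\in H^1(\cM)$ satisfy~\eqref{eq:red}. Test the two equations with $u$ and~$m$ and add them. The terms with~$\cK$ cancel, and Young's inequality gives for $E:=\|u\|_\cH^2+\eps\|m\|_\cM^2$ that
\begin{equation}\label{eq:diffineq}
  \dot E+c_\cD\|m\|_\cM^2\le\omega E+\|G\|_\cH^2+c_\cD^{-1}\|F\|_\cM^2 .
\end{equation}
The summand~$1$ in~$\omega$ is needed only if $G\ne0$. We multiply by $e^{-\omega t}$ and integrate:
\begin{equation}\label{eq:apriori}
  e^{-\omega t}E(t)+c_\cD\int_0^te^{-\omega s}\|m\|_\cM^2\ds\le E(0)+[G]_\cH^2+c_\cD^{-1}[F]_\cM^2 .
\end{equation}

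\emph{Uniqueness.} For zero data, \eqref{eq:int} says that $(Ju,Jm)$ is a pair as in the previous step, with zero right-hand sides and initial values. It vanishes by~\eqref{eq:apriori}.

\emph{Existence.} For a finite-dimensional subspace $U\subseteq\cV$, we seek $(u_U,m_U)$ with values in $U\times\cM$ that satisfies~\eqref{eq:red:b}, and~\eqref{eq:red:a} for test functions in~$U$. We require that $u_U(0)$ is the $\cH$-orthogonal projection of~$a$ onto~$U$ and that $\eps\,m_U(0)=\eps\,b$. This is a linear ordinary differential equation with bounded coefficients (for $\eps=0$, substitute $m_U=\cD^{-1}(F-\cK u_U)$), so it has a solution on $[0,T]$. Since $u_U$ is an admissible test function, \eqref{eq:apriori} holds for it. Hence $(u_U,m_U)$ is bounded in $L^2(\cW\times\cM)$, and
\[
  Ju_U=\cK^-\big(\eps\,b+JF-\eps\,m_U-\cD Jm_U\big)
\]
is bounded in $L^2(\cV)$, uniformly in~$U$. Order the subspaces by inclusion and pass to a subnet along which both converge weakly. (For separable~$\cV$, a sequence suffices.) Each test function from~$\cV$ eventually lies in~$U$, so the limit satisfies the linear equations~\eqref{eq:int}. It inherits~\eqref{eq:energy}, because the left-hand side is convex and lower semicontinuous on $L^2(\cW\times\cM)$.

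Finally, let $\eps=0$. Applying $\cK^-$ to~\eqref{eq:int:b} and differentiating gives $u=\cK^-(F-\cD m)$, which bounds $[u]_\cP$.
\end{proof}

\begin{remark}\label{rem:pointwise}
The essential suprema in~\eqref{eq:energy} bound the values at \emph{every} $t\in[0,T]$. Indeed, \eqref{eq:int:a} gives a representative of~$u$ that is continuous in~$\cV^*$. Being essentially bounded in~$\cW$, it is weakly continuous in~$\cW$. For $\eps>0$, the function $Ju$ is continuous in~$\cW$ and, by~\eqref{eq:int:b}, essentially bounded in~$\cV$. It is therefore weakly continuous in~$\cV$, and \eqref{eq:int:b} gives a weakly continuous representative of~$m$. Weak lower semicontinuity of the norms proves the claim.
\end{remark}

We denote the solution by $\Sigma_\eps(a,b,G,F)$. It is linear in the data.

\subsection{Time derivatives}
The next lemma constructs a solution from its derivative. At the same time, it compares different values of the parameter.

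\begin{lemma}[Primitive of a solution]\label{lem:primitive}
Let $a\in\cV$, $b\in\cM$, $G\in H^1(\cV^*)$, and $F\in H^1(\cM)$. Suppose that $a'\in\cW$ and $b'\in\cM$ satisfy
\begin{equation}\label{eq:compat}
  a'+\cA a-\cK^*b=G(0),\qquad \eps\,b'+\cK a+\cD b=F(0),
\end{equation}
and that the solution $y=\Sigma_\eps(a',b',\dot G,\dot F)$ exists. Then $x=(u,m):=(a,b)+Jy$ satisfies
\begin{equation}\label{eq:switch}
  x=\Sigma_\delta\big(a,b,G,F+(\delta-\eps)\,\dot m\big)\qquad\text{for all }\delta\in[0,1].
\end{equation}
In particular, $\Sigma_\eps(a,b,G,F)$ has the derivative~$y$ and the initial value $(a,b)$.
\end{lemma}

\begin{proof}
Adding~\eqref{eq:compat} to the equations~\eqref{eq:int} for~$y$ gives exactly the equations~\eqref{eq:red} for~$x$, and $u\in L^2(\cV)$ by Definition~\ref{def:sol}. Add $(\delta-\eps)\,\dot m$ to both sides of~\eqref{eq:red:b} and integrate both equations.
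\end{proof}

\section{Expansion of the solution}\label{sect:expansion}
From now on, $\eps>0$. The solution of~\eqref{eq:PDAE} and its parabolic limit $(p_0,m_0)$, with $p_0(0)=p(0)$, are given by
\[
  x:=(p-\ell,m)=\Sigma_\eps(a,b,G,F),\qquad x_0:=(p_0-\ell,m_0)=\Sigma_0(a,b,G,F).
\]
On $L^2(\cW\times\cM)$, we define the operator
\[
  S(q,n):=\Sigma_0(0,0,0,-n),
\]
which does not depend on~$\eps$. The correction term $x_1=(p_1,m_1)$ of~\cite{AltZ22} solves the limit system with $g=0$, $f=-\dot m_0$, $h=0$, and $p_1(0)=0$. In other words, $x_1=S\dot x_0$. Errors are measured by
\[
  \cE_t(q,n):=\|q(t)\|_\cH^2+\int_0^t\|q(s)\|_\cP^2\ds+\int_0^t\|n(s)\|_\cM^2\ds .
\]
Unless stated otherwise, $\omega=1+2C_\cA$. For fixed $k\ge1$, applying Proposition~\ref{prop:energy} with parameter zero $k$~times gives
\begin{equation}\label{eq:S}
  \cE_t\big(S^k(q,n)\big)\lesssim e^{\omega t}\,[n]_\cM^2,\qquad 0\le t\le T.
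\end{equation}
For a decomposition $g=g_1+g_2$, we abbreviate
\[
  N_k:=\|g_1\|_{H^{k+1}(\cP^*)}^2+\|g_2\|_{H^k(\cH)}^2+\|f\|_{H^k(\cM)}^2+\|h\|_{H^{k+1}(\cQ^*)}^2 .
\]
The corresponding parts $G_1:=g_1$ and $G_2:=g_2-\dot\ell-\cA\ell$ of~$G$ in~\eqref{eq:data} satisfy
\begin{equation}\label{eq:N}
  \|G_1\|_{H^{k+1}(\cV^*)}^2+\|G_2\|_{H^k(\cW)}^2+\|F\|_{H^k(\cM)}^2\lesssim N_k .
\end{equation}

\subsection{First-order approximation}
We begin with \cite[Th.~4.1]{AltZ22}, whose hypotheses make the hyperbolic solution differentiable.

\begin{theorem}[First order, regular hyperbolic solution]\label{thm:one}
Let $N_1<\infty$, $p(0)\in\cP$ with $\cB p(0)=h(0)$, and $m(0)\in\cM$. Assume that the functional $m^*:=\cK^*m(0)+g_1(0)\in\cV^*$ belongs to~$\cW$, and set $\rho:=f(0)-\cK p(0)-\cD m(0)$. Then, for $0\le t\le T$,
\[
  \cE_t(p-p_0,m-m_0)\lesssim e^{(1+2C_\cA)t}\Big(\eps\,\|\rho\|_\cM^2+\eps^2\big(\|p(0)\|_\cH^2+\|m^*\|_\cH^2+N_1\big)\Big).
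\]
\end{theorem}

\begin{proof}
We have $a\in\cV$, and~\eqref{eq:compat} holds with $a'=m^*+G_2(0)-\cA a\in\cW$ and $b'=\rho/\eps$. By Proposition~\ref{prop:energy}, the solution $\Sigma_\eps(a',\rho/\eps,\dot G,\dot F)$ exists. By Lemma~\ref{lem:primitive}, it equals~$\dot x$. Thus, \eqref{eq:energy} and~\eqref{eq:N} give
\[
  [\dot m]_\cM^2\lesssim\eps^{-1}\|\rho\|_\cM^2+\|p(0)\|_\cH^2+\|m^*\|_\cH^2+N_1 .
\]
Identity~\eqref{eq:switch} with $\delta=0$ reads
\begin{equation}\label{eq:first}
  x=x_0+\eps\,S\dot x,
\end{equation}
and the claim follows from~\eqref{eq:S}.
\end{proof}

Exchanging the roles of the parameters $0$ and $\eps$ yields \cite[Th.~4.2]{AltZ22}. To state it, we define for $p(0)\in\cP$
\begin{equation}\label{eq:pstar}
\begin{aligned}
  \mu&:=\cD^{-1}\big(f(0)-\cK p(0)\big)\in\cM,\\
  p^*&:=g(0)-\cA p(0)-\cB^-\dot h(0)+\cK^*\mu=G(0)-\cA a+\cK^*\mu\in\cV^* .
\end{aligned}
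\end{equation}

\begin{theorem}[First order, regular parabolic solution]\label{thm:two}
Let $f\in H^1(\cM)$, $h\in H^2(\cQ^*)$, and let the restriction of~$g$ to~$\cV$ lie in $H^1(\cV^*)$. Assume $p(0)\in\cP$ with $\cB p(0)=h(0)$, $m(0)\in\cM$, and $p^*\in\cW$. Then $m_0(0)=\mu$ and, for $0\le t\le T$,
\begin{multline*}
  \|(p-p_0)(t)\|_\cH^2+\eps\,\|(m-m_0)(t)\|_\cM^2+\int_0^t\|(m-m_0)(s)\|_\cM^2\ds\\
  \lesssim e^{2C_\cA t}\big(\eps\,\|m(0)-m_0(0)\|_\cM^2+\eps^2\,C\big),
\end{multline*}
where $C:=\|p^*\|_\cH^2+\|g\|_{H^1(\cV^*)}^2+\|f\|_{H^1(\cM)}^2+\|h\|_{H^2(\cQ^*)}^2$.
\end{theorem}

\begin{proof}
Here we take $G_1=G\in H^1(\cV^*)$, $G_2=0$, and $\omega=2C_\cA$. For the parameter zero and the initial values $(a,\mu)$, condition~\eqref{eq:compat} holds with $a'=p^*$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:primitive} give $\dot x_0=\Sigma_0(p^*,0,\dot G,\dot F)$, $m_0(0)=\mu$, and $[\dot m_0]_\cM^2\lesssim C$. By~\eqref{eq:switch}, we have $x_0=\Sigma_\eps(a,\mu,G,F+\eps\,\dot m_0)$ and therefore
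\[
  x-x_0=\Sigma_\eps(0,\,b-\mu,\,0,\,-\eps\,\dot m_0).
\]
Estimate~\eqref{eq:energy} for these data is the claim.
\end{proof}

\subsection{Second-order approximation}
The operator~$S$ commutes with the time derivative on functions that start at zero. More precisely,
\begin{equation}\label{eq:commute}
  Sy=JS\dot y\qquad\text{for all }y=(q,n)\in H^1(\cW\times\cM)\text{ with }n(0)=0 .
\end{equation}
This is Lemma~\ref{lem:primitive} with parameter zero, vanishing $a,a',b,b',G$, and $F=-n$. It allows us to iterate~\eqref{eq:first}, which gives \cite[Th.~4.7]{AltZ22}.

\begin{theorem}[Second order]\label{thm:three}
In addition to the hypotheses of Theorem~\ref{thm:one}, assume $N_2<\infty$, $\rho=0$, $\dot g_1(0)=0$, and $p^*\in\cV$. Then $(p_1,m_1)$ exists, and $\hat p:=p_0+\eps p_1$ and $\hat m:=m_0+\eps m_1$ satisfy, for $0\le t\le T$,
\[
  \cE_t(p-\hat p,m-\hat m)\lesssim e^{(1+2C_\cA)t}\Big(\eps^3\,\|\dot f(0)-\cK\dot p(0)\|_\cM^2+\eps^4\big(\|p^*\|_\cH^2+N_2\big)\Big).
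\]
\end{theorem}

\begin{proof}
The condition $\rho=0$ means $b=\mu$. By~\eqref{eq:pstar}, the proof of Theorem~\ref{thm:one} therefore gives $\dot x=\Sigma_\eps(p^*,0,\dot G,\dot F)$. For these data, \eqref{eq:compat} is solved by $\dot G_2(0)-\cA p^*\in\cW$ and $\sigma/\eps$, where $\sigma:=\dot F(0)-\cK p^*$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:primitive} show that $\dot x\in H^1(\cW\times\cM)$, $\dot x(0)=(p^*,0)$, and
\[
  [\ddot m]_\cM^2\lesssim\eps^{-1}\|\sigma\|_\cM^2+\|p^*\|_\cH^2+N_2 .
\]
In particular, $\dot p(0)=p^*+\dot\ell(0)$ and $\sigma=\dot f(0)-\cK\dot p(0)$. Since $\dot m(0)=0$, we may use~\eqref{eq:commute} to differentiate~\eqref{eq:first}, and we find $\dot x_0=\dot x-\eps\,S\ddot x$. Hence $x_1=S\dot x_0=S\dot x-\eps\,S^2\ddot x$ exists, and
\[
  x-x_0-\eps\,x_1=\eps^2\,S^2\ddot x .
\]
The claim follows from~\eqref{eq:S}.
\end{proof}

\begin{remark}\label{rem:large}
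The three theorems hold uniformly for all $\eps>0$. The bound $\eps\le1$ was used only for the contribution of~$G_1$ to~\eqref{eq:energy}, and this affects only the estimates of $[\dot m]_\cM$ and $[\ddot m]_\cM$, where $\omega\ge1$. In that case, the term $\omega\eps\|m\|_\cM^2$ in~\eqref{eq:diffineq} is spare, so $c_\cD$ may be replaced by $\kappa:=c_\cD+\eps/2$ in~\eqref{eq:diffineq} and~\eqref{eq:apriori}. In the resulting bound for $[m]_\cM^2$, the terms $\|r(0)\|_\cM^2$ and $[\dot r]_\cM^2$ carry the bounded factors $\eps/\kappa$ and $\eps^2/\kappa^2$.
\end{remark}

\subsection{Extension to higher orders}
The proof of the three theorems is now complete. The same argument gives expansions of higher order, which are discussed as an outlook in \cite[Sect.~4.4]{AltZ22}. Starting from $(a_0,b_0):=(a,b)$, define, as long as $a_j\in\cV$,
\[
  a_{j+1}:=G^{(j)}(0)-\cA a_j+\cK^*b_j,\qquad
  \eps\,b_{j+1}:=\rho_j:=F^{(j)}(0)-\cK a_j-\cD b_j .
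\]

\begin{theorem}[Arbitrary order]\label{thm:k}
Let $k\ge1$ and $N_k<\infty$. Assume $a_0,\dots,a_{k-1}\in\cV$, $a_k\in\cW$, and $\rho_j=0$ for $0\le j\le k-2$. Then the terms $x_j:=S\dot x_{j-1}$ exist for $1\le j<k$ and, with a constant that also depends on~$k$,
\[
  \cE_t\Big(x-\sum_{j=0}^{k-1}\eps^jx_j\Big)\lesssim e^{(1+2C_\cA)t}\Big(\eps^{2k-1}\|\rho_{k-1}\|_\cM^2+\eps^{2k}\big(\|a_k\|_\cH^2+N_k\big)\Big).
\]
Here, $a_k$ and $\rho_{k-1}$ do not depend on~$\eps$.
\end{theorem}

\begin{proof}
We have $b_1=\dots=b_{k-1}=0$, which gives the last assertion. Applying Lemma~\ref{lem:primitive} $k$~times shows $x^{(k)}=\Sigma_\eps(a_k,\rho_{k-1}/\eps,G^{(k)},F^{(k)})$ and $m^{(j)}(0)=0$ for $1\le j<k$. By~\eqref{eq:commute}, the functions $z_j:=S^jx^{(j)}$ thus satisfy $S\dot z_j=z_{j+1}$ for $j<k$. As in~\eqref{eq:first}, we have $x_0=z_0-\eps z_1$, and induction gives $x_j=z_j-\eps z_{j+1}$ for $j<k$. The sum telescopes to
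\[
  x-\sum_{j=0}^{k-1}\eps^jx_j=\eps^k\,S^kx^{(k)},
\]
and we conclude with~\eqref{eq:S}, \eqref{eq:energy}, and~\eqref{eq:N}.
\end{proof}

\section{Conclusion}
The first- and second-order estimates of Altmann and Zimmer follow from one energy inequality for Galerkin approximations, once the system is integrated in time. This inequality yields existence, uniqueness, and stability for both types of equation, and the errors of all orders are then given by explicit formulas. The Lagrange multiplier enters none of the three theorems, and we have not revisited its separate analysis in \cite[Sect.~4.3]{AltZ22}.

\end{document}
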